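\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathop\mathrm{Tr}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\title{Exchange Terms and Complete Power Corrections\\ in Triplet Production by\\ Linearly Polarized Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The azimuthal asymmetry of recoil electrons in $\gamma e^-\to e^-e^-e^+$ measures the linear polarization of a photon beam. We give a short exact expression for the Born cross-section with all eight diagrams, valid at any photon energy $\omega$. From it we derive the complete $m/\omega$ correction to the asymmetry in closed form, with a bound on the remainder, and the $m^2/\omega^2$ term of the polarized cross-section. The published $m/\omega$ correction turns out to lack a single-logarithmic term, which dominates at small recoil. We also find the asymmetry near threshold.
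\end{abstract}

\section{Introduction}

The distribution of recoil electrons in pair production by linearly polarized photons has been studied since the early 1970s \cite{BP,VK,BVMP}. Set $m=1$, $s=2\omega$ and $L=\ln s$. Let $q=\sinh\eta$, $\varepsilon=\cosh\eta$ and $\phi$ be the laboratory momentum, energy and azimuth of the recoil electron. The distribution has the form
\begin{equation}\label{def}
2\pi\frac{\dd^2\sigma}{\dd q\,\dd\phi}
=\frac{2\alpha r_0^2}{3}\,\frac{q}{\varepsilon(\varepsilon-1)^2}\,[a-bP],
\qquad P=\xi_1\sin2\phi+\xi_3\cos2\phi ,
\end{equation}
where $r_0=\alpha/m$ and $\xi_{1,3}$ are Stokes parameters. As $s\to\infty$, the functions $a$ and $b$ tend to \cite{VK}
\[
a_0=1+(2\varepsilon-3)L_q,\qquad b_0=1-L_q,\qquad L_q=\eta/q .
\]
The asymmetry $\mathcal A=b/a$ is the analyzing power of a triplet polarimeter such as that of Ref.~\cite{Dugger}.

Power corrections were considered by Akushevich, Anlauf, Kuraev, Ratcliffe and Shaikhatdenov \cite{AAKRS}. With $t=2(\varepsilon-1)$, $a=a_0+ta_1/s$ and $b=b_0+tb_1/s$, their result is
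\begin{equation}\label{old}
a_1=\tfrac32\Bigl[-L^2+\ln^22+2\ln2+\tfrac{\pi^2}{3}-4-2(\varepsilon+1)L_q\Bigr],
\qquad b_1=-\tfrac32 .
\end{equation}
Our purpose is to obtain these corrections from the exact cross-section and to carry the polarized part one order further. We confirm $b_1$ and the coefficient of $L^2$, but not the rest of $a_1$.

For unpolarized photons, the two Bethe--Heitler (BH) diagrams were integrated by Borsellino \cite{Bors} and all eight by Haug \cite{Haug}. The total cross-section is also known analytically \cite{Lee}. For polarized photons, Gakh, Konchatnij and Merenkov \cite{GKM} obtained exact recoil distributions from the BH and Compton-like diagrams, leaving out the four exchange diagrams. They noted that Ref.~\cite{AAKRS} keeps the other amplitudes only through their interference with the BH one.

Exchange has been included in the recoil distribution numerically \cite{Endo,ID}. In plane-wave fields it has been treated analytically after integration over transverse momenta \cite{DT}. We know of no earlier closed expression for its contribution to $a_1$, and of no calculation of $b$ at order $1/s^2$, where exchange first affects the polarized part.

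In section~2 we describe the kinematics and give the exact cross-section. Sections~3 and~4 treat $a$ and $b$ in turn. The final formulae are collected in section~5, and the traces and integrals are given in the Appendix.

\section{Kinematics and the exact cross-section}

Consider
\[
\gamma(K,e)+e^-(p)\to e^-(p_1)+e^-(p_2)+e^+(p_3)
\]
with a real polarization vector $e$. The observed electron is $p_1$. Our distribution is inclusive: it counts every electron of momentum $q$. The alternative of counting only the slower electron is treated at the end of section~3. As in Ref.~\cite{AAKRS}, (12) denotes the BH diagrams, (56) the Compton-like ones, and (34), (78) their exchange partners.

Put $p_0=-p$, so that $K=\sum_ip_i$. Arrows denote laboratory components transverse to the beam, and $\vec k=\vec p_1$, $k=|\vec k|$. Define
\begin{gather*}
\kappa_i=2Kp_i,\qquad \vec c_i=-\frac{2\vec p_i}{\kappa_i},\qquad
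c_i=\vec e\cdot\vec c_i,\qquad c_{ij}=c_i-c_j,\qquad s_{ij}=(p_i+p_j)^2,\\
t=-s_{01},\qquad t'=-s_{02},\qquad s_1=s_{32},\qquad s_2=s_{31},\\
w=s_1+t=\kappa_2+\kappa_3,\qquad y=w/s,\qquad z=1-y=\kappa_1/s .
\end{gather*}
The unobserved pair is described by $x=\kappa_2/w$, $\bar x=1-x$, and a vector $\vec r$ at an angle $\psi$ to $\vec k$:
\[
\vec p_2=\vec r-x\vec k,\qquad \vec p_3=-\vec r-\bar x\vec k .
\]
The mass-shell conditions give
\begin{gather}
k^2=zt-y^2,\qquad D\equiv1+\vec r^{\,2}=s_1x\bar x,\qquad t'+s_2=s-\kappa_2,\nonumber\\
t'=\frac{E}{xy},\qquad E\equiv\vec p_2^{\,2}+(1-xy)^2 .\label{kin}
\end{gather}
Hence $|2x-1|\le\beta=\sqrt{1-4/s_1}$. The condition $k^2\ge0$ fixes the upper limit of $w$:
\begin{equation}\label{limit}
z\ge\zeta\equiv\varepsilon-q,\qquad y\le Y\equiv1-\zeta,\qquad w\le W\equiv sY .
\end{equation}
Note that $Y^2=t\zeta$. We write $\Lambda=\ln W$ and $\ell=\ln\frac{1+\beta}{1-\beta}$.

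The phase volume is $(2\pi)^{-5}\dd t\,\dd y\,\dd\phi\,\dd x\,\dd\psi/16$. Write the sum over all fermion spins as $\sum|M|^2=16(4\pi\alpha)^3\cR$, and let $\langle\ \rangle$ be the average over $\psi$. Then
\begin{equation}\label{master}
a-bP=\frac{3t^2}{2s^2}\int_{t+4}^{W}\dd w\int\dd x\,\langle\cR\rangle .
\end{equation}

The Appendix shows that the eight diagrams give, without approximation,
\begin{equation}\label{R}
\cR=-T-H-H'+2\sum_{i=0}^3\frac{h_i}{s_{ij}s_{in}} .
\end{equation}
A prime means the interchange $p_1\leftrightarrow p_2$. The labels $(i,j,n,l)$ run over $(0,1,2,3)$, $(3,1,2,0)$, $(1,0,3,2)$ and $(2,0,3,1)$. All dependence on the polarization is contained in
\begin{equation}\label{T}
T=4\Phi^2+4\Phi'^2-2(\Phi\Phi'+\Phi\Theta'+\Phi'\Theta-\Theta\Theta')
+\Delta(\Delta+\Theta+\Theta'-\Phi-\Phi'),
\end{equation}
where
\begin{gather}
\Delta=c_{01}+c_{32},\qquad \Theta=\frac{c_{01}}{s_1}-\frac{c_{32}}{t},\nonumber\\
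\Phi=-\frac\Delta2+\Bigl(1+\frac{t'}2\Bigr)\Theta
+\vec e\cdot\vec p_2\Bigl(\frac{s}{\kappa_2t}+\frac1{s_1}\Bigr).\label{Phi}
\end{gather}
With $\Sigma=w^2-2\kappa_0\kappa_1-2\kappa_2\kappa_3$, the other terms are
\begin{align}
H&=\frac\Sigma2\Bigl[\frac1{s_1\kappa_0\kappa_1}-\frac1{t\kappa_2\kappa_3}
-\frac{\vec c_{01}\cdot\vec c_{32}}{2ts_1}\Bigr]
+\frac{w^2}{t^2\kappa_2\kappa_3}+\frac{w^2}{s_1^2\kappa_0\kappa_1},\label{H}\\
h_i&=\frac{\kappa_i(\kappa_j+\kappa_n)^2}{8\kappa_l}\,\vec c_{ij}\cdot\vec c_{in}
+\frac{\kappa_l(\kappa_i+\kappa_j)(\kappa_i+\kappa_n)}{2\kappa_i\kappa_j\kappa_n}
+\frac{3s^2(\vec k\times\vec r)^2}{\kappa_j\kappa_n\kappa_l}.\label{h}
\end{align}

The threshold $s=8$ provides a check. There all $\vec c_i$ vanish, $t=t'=4/3$, $s_1=s_2=4$ and $\kappa_{1,2,3}=8/3$. Thus $H=H'=-7/6$, $h_0=-2/3$, $h_3=-6$, $h_1=h_2=2/3$, and $\cR=1/3$. Near threshold $\int\dd t\,\dd w\,\beta=4\pi(s-8)^2/(27\sqrt3)$. Including the factor $1/2$ for identical electrons, we recover Votruba's total cross-section $\pi\sqrt3\,\alpha r_0^2(\omega-4)^2/972$ \cite{Vot}.

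We shall use two symmetries. The measure in (\ref{master}) is invariant under $p_2\leftrightarrow p_3$, that is, $x\leftrightarrow\bar x$ and $\vec r\to-\vec r$. Terms that change sign under this map will be called odd; they integrate to zero. Also, $\cR$ is invariant under the crossing $p_0\leftrightarrow p_1$, $p_2\leftrightarrow p_3$. At fixed $t$ and $w$ it acts as
\[
\hat C:\quad z\to1/z,\quad y\to-y/z,\quad \vec k\to\vec k/z,\quad
x\leftrightarrow\bar x,\quad \vec r\to-\vec r,\quad t'\leftrightarrow-s_2 ,
\]
and it reverses the signs of $\Delta,\Theta,\Theta',\Phi,\Phi'$.

The diagrams (12) and (56) alone give
\begin{equation}\label{Tdir}
T_{\rm dir}=4\Phi^2+2\Phi\Delta+\tfrac12\Delta^2+2\Delta\Theta .
\end{equation}
To display the poles of the remainder, write (\ref{Phi}) for $\Phi'$ as
\[
\Phi'=-\frac\Delta2+\frac X{t'}+\frac{\tilde X}{s_2},\qquad
X=\frac{\vec e\cdot\vec k}{z}-\varepsilon c_{31},\qquad
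\tilde X=\hat CX=\vec e\cdot\vec k-\varepsilon c_2 .
\]
We insert this in (\ref{T}) and split $1/(t's_2)$ into partial fractions using (\ref{kin}). With $\Phi_0=\Phi-t'\Theta/2$, this gives
\begin{gather}
T-T_{\rm dir}=2\Delta(\Delta-\Phi)
+(1+\hat C)\Bigl[\frac{4X^2}{t'^2}+\frac N{t'}-\Theta(X-c_{31})\Bigr],\label{poles}\\
N=\frac{8X\tilde X}{s-\kappa_2}-2\Phi_0(X-c_{31})-\Delta(5X+c_{31})-2\Theta(X+c_{31}).\nonumber
\end{gather}

\section{The unpolarized part of the recoil distribution}

All high-energy estimates below are for $s\to\infty$ at fixed $q>0$.

The BH part of (\ref{R}) is
\begin{gather}
\cR_\BH=-\frac{S^2+t(t-8)c_{32}^2}{4t^2}
+\frac{t(1+z^2)-2y^2}{2t^2y^2x\bar x}-\frac1t,\nonumber\\
yS=4\,\vec e\cdot\vec k+c_{32}\bigl[t(1+z)(x-\bar x)-4\,\vec k\cdot\vec r\,\bigr],
\qquad c_{32}=\frac{2\,\vec e\cdot\vec r}{wx\bar x}.\label{S}
\end{gather}
With $\chi=1-[t+1/(x\bar x)]/w$, the averages and integrals needed are
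\begin{gather*}
\langle(\vec e\cdot\vec k-c_{32}\,\vec k\cdot\vec r)^2\rangle
=(1-\chi)^2(\vec e\cdot\vec k)^2+\tfrac12\chi^2k^2,\qquad
\langle c_{32}^2\rangle=\frac{2\chi}{wx\bar x},\\
\int\frac{\dd x}{x\bar x}=2\ell,\qquad \int\frac{\dd x}{(x\bar x)^2}=2s_1\beta+4\ell .
\end{gather*}
They lead to the known representation through $\gamma\gamma^*$ cross-sections \cite{BVMP,GKM,Budnev}:
\begin{gather}
a^\BH=3t\int_{t+4}^W\frac{\dd w}{w^4}\Bigl[(1-y)f_U+y^2\Bigl(\frac12-\frac1t\Bigr)f_T\Bigr],
\qquad b^\BH=3\int_{t+4}^W\frac{\dd w}{w^4}\,k^2f_P,\label{BH}\\
f_T=[w^2+(4-2t)w+2t^2-4t-8]\,\ell-[w^2+4(1-t)(w-t)]\,\beta,\nonumber\\
f_U=f_T+4t(s_1\beta-2\ell),\qquad f_P=(2s_1+t^2)\beta+4(1+t)\ell .\nonumber
\end{gather}
At large $w$, both $f_U$ and $f_T$ equal $w^2(\ln w-1)+O(w\ln w)$. The terms of order $y^0$, $y$ and $y^2$ in (\ref{BH}) therefore all contribute at order $1/s$. Taking them in that order and using (\ref{fU}), we obtain
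\begin{multline}\label{aBH}
a^\BH=a_0+\frac{3t}s\Bigl[-\frac\Lambda Y
-\Bigl(\frac{\Lambda^2}2-\Lambda+3-\frac{\pi^2}6-\frac{\eta^2}2\Bigr)\\
+Y\Bigl(\frac12-\frac1t\Bigr)(\Lambda-2)\Bigr]+O\Bigl(\frac{L^2}{s^2}\Bigr).
\end{multline}

We turn to the other diagrams. Since $\int\dd x/D=2\ell/s_1$, any term of $\cR$ that is $O(1/D)$ on the whole phase space contributes $O(L^2/s^2)$ to (\ref{master}). We now identify these terms.

From $\zeta\le z\le1$, $k\le q$ and (\ref{kin}) we have, uniformly,
\[
E\asymp D,\qquad \kappa_{2,3}\ge D,\qquad \kappa_2\kappa_3\asymp wD,\qquad
t'\asymp\frac{sD}{\kappa_2},\qquad s_2\asymp\frac{sD}{\kappa_3}.
\]
Here $\asymp$ means that the ratio lies between two positive constants. It follows that
\begin{gather*}
\vec c_1=O(1/s),\qquad \vec c_{2,3}=O(\sqrt D/\kappa_{2,3}),\qquad
1/t',\ 1/s_2=O(y/D),\\
\Delta,\ \Theta=O(D^{-1/2}),\qquad X,\ \tilde X=O(1).
\end{gather*}
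Moreover, (\ref{S}) and (\ref{nu}) give
\[
\Phi=-\frac{S}{4t}-\frac{c_{32}}4+O(\sqrt D/w),\qquad S=O(1/y).
\]
The terms of $\cR-\cR_\BH$ then behave as follows.

\begin{itemize}
\item In $T_{\rm dir}+H$, the interference of (12) with (56) is odd, and the square of (56) is $O(1/w)$.
\item In (\ref{poles}), recombine $\Phi_0$ and the last term into $-2\Phi(X-c_{31})/t'$. Every term is then $O(1/D)$, except the piece of $\Delta\Phi$ proportional to $c_{32}S$, which is odd.
\item We have $h_2,h_3=O(s)$, and their denominators are at least of order $sD$.
\item The last two terms of $h_0/(tt')$, and their crossed images in $h_1$, are $O(1/D)$.
\item In $H'$, the term with $\vec c_{02}\cdot\vec c_{31}$ is $O(s^2D/(\kappa_2\kappa_3t's_2))=O(1/D)$. In the others use $\Sigma'=s^2+\kappa_2^2-2\kappa_1\kappa_3$ or its crossed form. The last piece of $\Sigma'$ gives $1/t'$ or $1/s_2$, which are $O(1/D)$.
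\end{itemize}

Only the rest of $H'$ and the first terms of $h_0$ and $h_1$ survive. Their sum is $(1+\hat C)\,u/\bar x$, where
\begin{equation}\label{u}
u(x,\vec r;y,\vec k)=\frac{x(1+x^2y^2)}{2zE}-\frac{yx^2(1-xy)^2}{zE^2}
-\frac{(1-\bar xy)^2\,\vec k\cdot\vec p_2}{yztE}.
\end{equation}
Relabel $p_2\leftrightarrow p_3$ in the crossed term. The integrand becomes $\bar u/\bar x$, with
\[
\bar u(x,\vec r)=u(x,\vec r;y,\vec k)+u(x,\vec r;-y/z,\vec k/z).
\]
The pole at $y=0$ cancels in this sum. Treating $x$ and $\vec r$ as independent, we have $\vec k\cdot\vec p_2/E=\vec k\cdot\vec r/D+O(1/D)$. The derivatives of the remainder in $x$, $y$ and $\vec k$ obey the same bound, and $\langle\vec k\cdot\vec r\rangle=0$. Therefore $\langle\bar u\rangle$ and $\langle\partial_x\bar u\rangle$ are $O(1/D)$, uniformly in $y$.

We may thus put $x=1$ in $\bar u$, at the cost of another $O(1/D)$ term. Changing the variable from $x$ to $D$,
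\begin{align*}
\int\frac{\dd x}{\bar x}\,\langle\bar u(1,\vec r)\rangle
&=\int_1^{s_1/4}\frac{\dd D\,\langle\bar u(1,\vec r)\rangle}{D\sqrt{1-4D/s_1}}\\
&=U(z)+U(1/z)+O\Bigl(\frac{\ln w}w\Bigr),
\end{align*}
where $U(z)=\int\dd^2r\,u(1,\vec r;y,\vec k)/(\pi D)$. The error again contributes $O(L^2/s^2)$ to $a$.

At $x=1$ we have $-2\vec k\cdot\vec p_2=E-D+zt+2yz$. Let $\dot L_q=\dd L_q/\dd\varepsilon=(1-\varepsilon L_q)/q^2$. The integrals (\ref{scalar}) give
\[
U(z)=\frac{(1+y^2)L_q-y[L_q+(\varepsilon-z)\dot L_q]}{2z^2}
+\frac{(t+2y)L_q+2\ln z}{2yzt}.
\]
Adding $U(1/z)$ and integrating over $w=s(1-z)$, we find
\begin{align}
a-a^\BH={}&\frac{3t^2}{2s}\int_\zeta^1\dd z\,\biggl\{
\frac{L_q}2\Bigl(z^2+3+\frac1{z^2}\Bigr)+\frac{L_q}t\Bigl(z+\frac1z\Bigr)
+\frac{(1+z^3)\ln z}{tz(1-z)}\nonumber\\
&+\frac{\dot L_q}2\Bigl[(1+\varepsilon)\Bigl(z+\frac1z\Bigr)-2
-\varepsilon\Bigl(z^2+\frac1{z^2}\Bigr)\Bigr]\biggr\}
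+O\Bigl(\frac{L^2}{s^2}\Bigr).\label{aX}
\end{align}

Experiments often call the slower electron the recoil \cite{ID}. For $q\le3/4$ this makes no difference at any energy. Indeed, (\ref{limit}) then gives $\kappa_1\ge s/2$, so $\kappa_2<s/2$, and the other electron has momentum above $3/4$.

For $q>3/4$ one must remove the events with $t'<t$. In these events $xy\ge\zeta$, $D$ is bounded and $\bar x=O(1/s)$. Equations (\ref{S}) and (\ref{u}) give $\cR/s=\mathcal N/D-1/(2yztt')+O(1/s)$, where
\[
\mathcal N=\frac{1+z^2}{2yt}-\frac y{t^2}+\frac{1+y^2}{2zt'}-\frac z{t'^2}
+\frac{zt+yt'+2yz}{2yztt'} .
\]
This does not depend on the polarization, so $b_1$ is unchanged. The measure $\dd w\,\dd x$ becomes $\dd y\,\dd t'$, with an average over the direction of $\vec p_2$. Averaging $1/D$, we find that the quantity to subtract from $a_1$ is
\begin{equation}\label{slow}
\frac{3t}2\iint\dd y\,\dd t'\,
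\biggl[\frac{\mathcal N}{\sqrt{(zt-yt')^2+4z^2t+4y^2t'}}-\frac1{2yztt'}\biggr],
\end{equation}
taken over $0<y<Y$ and $z^2/y<t'<t$.

\section{The polarized part of the recoil distribution}

Since $T$ is quadratic in $\vec e$, its polarized part can be found with a complex polarization vector. In this section we replace
\[
\vec e\cdot\vec k\to k,\qquad \vec e\cdot\vec r\to r\equiv|\vec r|\exp(i\psi).
\]
The coefficient of $P$ in $\langle T\rangle$ is one half of the resulting average.

By (\ref{kin}),
\[
yt'=\Omega-2k|\vec r|\cos\psi,\qquad \Omega=s_1\bar x+ztx-2y .
\]
For the terms without poles in $t'$ or $s_2$ we need only $\langle r\rangle=\langle r^2\rangle=\langle t'r^2\rangle=0$, $\langle t'r\rangle=-k\vec r^{\,2}/y$ and $\langle t'^2\rangle=(\Omega^2+2k^2\vec r^{\,2})/y^2$. Their integral over $x$, with the BH part omitted, is
\begin{equation}\label{V}
V=\frac{4k^2}{w^2}\biggl\{\frac{y^2\beta}{z^2}
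\Bigl[\frac13\Bigl(1+\frac2{s_1}\Bigr)^2-\frac{\beta^2}2+\frac52\Bigr]
+\frac2z\Bigl[\beta+\ell\Bigl(\frac1t-\frac1{s_1}\Bigr)\Bigr]\biggr\}.
\end{equation}
The first term is the square of (56), which is known \cite{GKM}. The second comes from $-(1+\hat C)\Theta(X-c_{31})$, and the rest from $2\Delta(\Delta-\Phi)$.

The numerators $X^2$ and $N$ are polynomials in $r$. For any such polynomial $g$, Poisson's formula gives
\[
\Bigl\langle\frac{g(r)}{t'}\Bigr\rangle=\frac{y\,g(r_*)}{\Omega_1},\qquad
\Omega_1=\sqrt{\Omega^2-4k^2\vec r^{\,2}},\qquad r_*=\frac{\Omega-\Omega_1}{2k}.
\]
We thus have, exactly and at every energy,
\begin{gather}
b=b^\BH+\frac{3t^2}{4s^2}\int_{t+4}^W\dd w\,\Bigl[V+\frac{\cF(w,w/s)}w\Bigr],\label{bexact}\\
\cF(w,y)=w\,(1+\hat C)\int\dd x\,\biggl[\frac{yN(r_*)}{\Omega_1}
-4y^2\frac{\partial}{\partial\Omega}\frac{X(r_*)^2}{\Omega_1}\biggr].\nonumber
\end{gather}

To expand (\ref{bexact}) we first bound $\cF$. The point $r_*$ satisfies $0\le r_*\le2xk$ and
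\[
(r_*-xk)(\vec r^{\,2}/r_*-xk)+(1-xy)^2=0 .
\]
Hence $r_*-xk=O(x/D)$. At $r=r_*$ all $c_i$ are $O(1/D)$ and $\Phi_0=O(1/(yD))$. Since $1/t'=O(xy/D)$, the square bracket in $\cF$ is $O(x/D^2)$. Its $y$ derivative near $y=0$ has the same bound, because the only factor $1/y$ is cancelled by the $y$ in $1/t'$.

It follows that $\cF$ is bounded and that $\cF(w,y)-\cF(w,0)=O(y)$, uniformly in $w$. Dominated convergence now gives
\begin{equation}\label{split}
\int^W\!\frac{\dd w}w\,\cF\Bigl(w,\frac ws\Bigr)
=\int^W\!\frac{\dd w}w\,\cF(w,0)
+\int_0^Y\!\frac{\dd y}y\bigl[\cF(\infty,y)-\cF(\infty,0)\bigr]+o(1).
\end{equation}

At $y=0$ we have $k^2=t$ and $yN=-2(r-xk)[k-(\varepsilon+1)c_3]/(xt)$. Substitute $r_*-xk=-\rho k$, and put $\bar\rho=1-\rho$, $\gamma=1+t\rho\bar\rho$. Then $\kappa_3=\gamma/\rho$ and $w\,\dd x/\Omega_1=\dd\rho/\rho$. The range of $\rho$ is that of $x$, namely $w>\gamma/(\rho\bar\rho)$. Therefore
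\[
\frac{\cF(w,0)}w=4\int\frac{(1-2\rho)^2\,\dd\rho}{\gamma\,(w-\gamma/\rho)},
\]
and integration over $w$ gives
\begin{equation}\label{F0}
\int^W\frac{\dd w}w\,\cF(w,0)
=4\int_0^1\dd\rho\,\frac{(1-2\rho)^2}\gamma\ln\frac{W\bar\rho}\gamma+o(1).
\end{equation}

As $w\to\infty$ at fixed $y$, the bound $O(x/D^2)$ leaves only the end $x\to1$. There $w\,\dd x\,\dd\psi/2\pi\to\dd^2r/\pi$ and $t'\to E/y$. With $c=2r/D$,
\[
X\to\frac kz-\varepsilon c,\qquad
tN\to4(1-t)cX-2tc^2-\frac2y(r-k)(X-c).
\]
The integrals (\ref{tensor}) then give $\cF(\infty,y)=f(z)+f(1/z)$, where
\begin{multline}\label{f}
f(z)=\frac{4y^2k^2}{z^4}\Bigl[1-\frac{\dd}{\dd\varepsilon}\,
\frac{\varepsilon^2(\varepsilon-L_q)}{q^2}\Bigr]\\
+\frac{2k^2}t\Bigl[\frac1z+4(1-t)\frac yz\,j_1-(t+4)j_2+4(t^2-2)\,y\,j_3\Bigr].
\end{multline}
Here $y=1-z$ and $k^2=zt-y^2$ are regarded as functions of $z$, and
\begin{gather}
k^2j_1=\Bigl(\varepsilon-\frac1z\Bigr)L_q-\ln z,\qquad
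k^2j_2=1-\frac{L_q}z+(1-z^2)j_1,\nonumber\\
k^2j_3=j_1-\frac1{2z}\Bigl[L_q+\Bigl(\varepsilon-\frac1z\Bigr)\dot L_q\Bigr].\label{j}
\end{gather}
Finally, $V=O(\ln w/w^2)$, so we may put $y=0$ in (\ref{V}). By (\ref{Vints}),
\begin{equation}\label{Vlim}
\int_{t+4}^W V\,\dd w=8-\frac{4\eta^2}t+o(1).
\end{equation}

Equation (\ref{T}) also gives the threshold behaviour. With $d=c_{12}/2$, to lowest order in the transverse momenta,
\[
\Delta=2c_3,\qquad \Theta=-c_3-d,\qquad \Phi=-c_3+\tfrac53d,\qquad
T=8c_3^2+\tfrac{172}9d^2 .
\]
The average over $\psi$ sets $r=0$, where $c_3=3k/8$ and $d=-9k/16$. Thus $\langle\cR\rangle\simeq\frac13-\frac{459}{128}k^2P$. The three particles share a kinetic energy $(s-8)/6$ in their centre-of-mass frame, so the phase-space average of $k^2$ is $\frac2{27}(s-8)$. The asymmetry of the inclusive distribution, integrated over $q$, is therefore
\begin{equation}\label{thr}
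\mathcal A\simeq\frac{51}{32}\,(\omega-4).
\end{equation}
The BH diagrams alone give $\langle\cR\rangle\simeq\frac34-\frac{81}{32}k^2P$, and hence only $(\omega-4)/2$.

\section{Conclusions}

Equations (\ref{R})--(\ref{h}) and (\ref{bexact}) hold at all energies. At fixed $q$ and large $s$ we have shown that
\begin{equation}\label{final}
a=a_0+\frac ts\,(a_1^\BH+a_1^{\rm ex})+O\Bigl(\frac{L^2}{s^2}\Bigr),\qquad
b=b_0-\frac{3t}{2s}+\frac{b_2}{s^2}+o\Bigl(\frac1{s^2}\Bigr).
\end{equation}
Recall that $\zeta=\varepsilon-q$, $Y=1-\zeta$ and $\Lambda=\ln(sY)$. From (\ref{aBH}) and (\ref{aX}),
\begin{align}
a_1^\BH={}&\frac32\Bigl[-\Lambda^2+\Bigl(4+Y-\frac4Y\Bigr)\Lambda
+\eta^2+\frac{\pi^2}3+\frac4Y-2Y-10\Bigr],\label{a1BH}\\
a_1^{\rm ex}={}&\frac{3t}4\Bigl\{L_q(3Y+m_2)
+\dot L_q\bigl[(1+\varepsilon)m_1-2Y-\varepsilon m_2\bigr]\Bigr\}\nonumber\\
&+\frac32\Bigl[\frac{\eta^2}q-\frac{\eta^2}2-2\,\mathrm{Li}_2(Y)+Y
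+\frac{q\zeta-\eta\zeta^2}2\Bigr],\label{a1ex}
\end{align}
where $m_1=\eta+q\zeta$ and $m_2=Y/\zeta+(1-\zeta^3)/3$. The complete first correction to the asymmetry is
\begin{equation}\label{dA}
\mathcal A-\frac{b_0}{a_0}
=-\frac{t}{s\,a_0^2}\Bigl[\frac32a_0+b_0\,(a_1^\BH+a_1^{\rm ex})\Bigr]
+O\Bigl(\frac{L^4}{s^2}\Bigr).
\end{equation}

The next term of the polarized part follows from (\ref{split})--(\ref{Vlim}) and (\ref{bBHexp}):
\begin{multline}\label{b2}
b_2=3(1+Y-2\Lambda)+\frac{3t^2}4\biggl\{8-\frac{4\eta^2}t
+4\int_0^1\dd\rho\,\frac{(1-2\rho)^2}\gamma\Bigl(\Lambda+\ln\frac{1-\rho}\gamma\Bigr)\\
+\int_\zeta^1\dd z\,\frac{f(z)+f(1/z)-2f(1)}{1-z}\biggr\}.
\end{multline}
Here $\gamma=1+t\rho(1-\rho)$, and $f$ is the elementary function (\ref{f}). The terms in braces are due entirely to exchange.

These formulae refer to the inclusive distribution. They also hold for the slower electron when $q\le3/4$. For larger $q$, the slower-electron asymmetry at order $1/s$ follows by subtracting (\ref{slow}) from $a_1$.

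For $q\gg1$, (\ref{a1ex}) behaves as $\frac32t(2\eta-1)$, which corresponds to $\dd\sigma/\dd\varepsilon=(4\alpha r_0^2/\omega)(\ln2\varepsilon-\frac12)$. This is the Bethe--Heitler spectrum of a soft pair electron, as it should be.

Our $a_1$ differs from (\ref{old}) already in its dependence on energy. It contains the term
\[
\frac32\Bigl(4+Y-\frac4Y-2\ln Y\Bigr)L ,
\]
whereas (\ref{old}) has no term linear in $L$. The difference comes from pairs with $s_1$ of order $s$. There $y$ is not small, and the boundary is $s_1<sY-t$ rather than $s_1<s$. The squares of the exchange amplitudes also contribute there at order $1/s$.

For small $q$, the correction (\ref{dA}) behaves as
\[
\frac{36}{49}\,\frac{\ln(sq)-1}{sq},
\]
so the expansion requires $sq\gg1$. The correction implied by (\ref{old}) stays finite as $q\to0$. At $s=400$ ($\omega\approx102$~MeV), substitution in (\ref{a1BH}) and (\ref{a1ex}) gives $a_1\approx-62$ at $q=1$ and $a_1\approx-120$ at $q=0.2$. Equation (\ref{old}) gives about $-58$ at both points.

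We have not calculated the $1/s^2$ term of $a$. All results refer to a free electron in the Born approximation. In particular, (\ref{thr}) ignores the Coulomb interaction of the final particles.

\section*{Appendix}

We first derive (\ref{R}). Put $p_a=p$ and $p_b=-p_3$, so that $p_a+p_b+K=p_1+p_2$. Let
\begin{gather*}
K_i=Kp_i,\qquad \Pi_i=\slashed p_i+1,\qquad F=\slashed K\slashed e,\qquad
\delta=c_{32},\qquad \tilde\delta=c_{01},\\
A=p_ap_b=1+\tfrac12(t+t'-s),\qquad B=p_1p_2=A+K_1+K_2 .
\end{gather*}
Absorption of the photon on the line $b\to2$ replaces $\gamma^\mu$ by the standard gauge-invariant vertex
\[
O^\mu=\delta\gamma^\mu-\frac{F\gamma^\mu}{2K_2}+\frac{\gamma^\mu F}{2K_b}.
\]
The traces are simplest in terms of
\begin{gather}
\nu=A\delta+K_ac_{30}=(A+K_2)\delta+K_1\delta',\qquad
\tilde\nu=A\tilde\delta-K_bc_{30},\nonumber\\
\Phi=-\frac\nu t+\frac{\tilde\nu}{s_1},\qquad
S=4\nu-t\delta,\qquad \tilde S=4\tilde\nu+s_1\tilde\delta .\label{nu}
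\end{gather}
Inserting the value of $A$ reproduces (\ref{Phi}) and (\ref{S}). The positron projector is $-\Pi_b$, so
\begin{equation}\label{blocks}
\cR=-\Bigl[\frac{Q_{12}}{t^2}+\frac{Q_{56}}{s_1^2}-\frac{2Q_{1256}}{ts_1}
+(1\leftrightarrow2)\Bigr]+2\sum_i\frac{J_i}{s_{ij}s_{in}} .
\end{equation}
Each $Q$ and $J$ is the corresponding trace, or product of traces, divided by 16.

\emph{Direct terms.} Let $v=p_a-p_1$ and $n=\delta(p_b+p_2)+(c_2+c_3)K-2e$. Then
\begin{multline*}
\tfrac12\Tr[\Pi_2O^\mu\Pi_b\bar O^\lambda]
=n^\mu n^\lambda+\delta^2(v^2g^{\mu\lambda}-v^\mu v^\lambda)\\
-\frac{(Kv)^2g^{\mu\lambda}-(Kv)(K^\mu v^\lambda+v^\mu K^\lambda)+v^2K^\mu K^\lambda}{K_bK_2}.
\end{multline*}
We contract this with the target tensor, using $n(p_a+p_1)=S$ and $n^2=(4+t)\delta^2-4$. The result is
\[
Q_{12}=\frac{S^2+t(t-8)\delta^2}4+t+\frac{t(K_a^2+K_1^2)-2(K_a-K_1)^2}{2K_bK_2}.
\]
The interchange $a\leftrightarrow b$, $1\leftrightarrow2$ gives $Q_{56}$.

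For the interference we need $Z^{\mu\lambda}=\frac14\Tr[\Pi_2O^\mu\Pi_b\gamma^\lambda]$. Choose the gauge $ev=0$, and project on $K$ and on the two directions $i,j$ orthogonal to $K$ and $v$:
\begin{gather*}
Z^{KK}=2\delta K_bK_2,\qquad Z^{iK}=(K_b+K_2)(\delta p_b^i-e^i),\qquad
Z^{Kj}=\delta(K_b+K_2)p_b^j,\\
Z^{ij}=2(\delta p_b^i-e^i)p_b^j+\frac\delta4(s_1-t)g^{ij}
+\frac{w^2}{8K_bK_2}(p_b^ie^j-e^ip_b^j).
\end{gather*}
Here $1+p_b^ip_b^i=-4s_1K_bK_2/w^2$. The tensor of the other line follows by the same interchange. Two conserved currents $I_{1,2}$ at photon virtuality $M^2=-t$ or $s_1$ contract to $-I_1^iI_2^i-4M^2(KI_1)(KI_2)/w^2$. This gives
\[
Q_{1256}=\tfrac14\bigl\{S\tilde S+\delta\tilde\delta\,[4(s_1-t)-ts_1]\bigr\}
+\tfrac18\Sigma\;\vec c_{01}\cdot\vec c_{32}.
\]
The three direct terms in (\ref{blocks}) add up to $T_{\rm dir}+H$.

\emph{Exchange interference.} Define $[ij]=K_i(ep_j)-K_j(ep_i)$ and
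\[
\{M_1,M_2,M_3\}=\tfrac1{16}\Tr[\gamma^\mu\Pi_a\gamma^\lambda M_1\gamma_\mu M_2\gamma_\lambda M_3].
\]
The contraction identities, together with $F^2=0$ and $F\slashed p_iF=-2K_i\slashed K$, give
\begin{align*}
\tau_0&=\{\Pi_2,\Pi_b,\Pi_1\}=2(A+B-AB),\\
\tau_1&=\{\Pi_2,\Pi_b,F\Pi_1\}=[a1]+[b1]+(1-2A)[21]+[a2]+[ab]+[2b],\\
\tau_2&=-\{\Pi_2,\Pi_bF,\Pi_1\}=[2b]+[1b]+(1-2B)[ab]+[2a]+[21]+[a1],\\
\tau_3&=\{\Pi_2,F\Pi_b,F\Pi_1\}=4[ba][21]+2(K_bp_a-K_ap_b)(K_2p_1-K_1p_2)\\
&\hspace{11em}+2K_a(K_2-K_1)-2K_1K_2,\\
\tau_4&=\{\Pi_2F,\Pi_b,F\Pi_1\}=2K_b^2-4AK_1K_2,\\
\tau_5&=\{\Pi_2,F\Pi_bF,\Pi_1\}=-2K_b[K_1+K_2+K_a(1-2B)].
\end{align*}
The interference of (12) with (34) is
\[
J_0=\delta\delta'\tau_0+\Bigl[\frac{\delta\tau_1}{2K_1}+\frac{\delta\tau_2}{2K_b}
+\frac{\tau_3}{4K_bK_1}+(1\leftrightarrow2)\Bigr]
-\frac{\tau_4}{4K_1K_2}-\frac{\tau_5}{4K_b^2}.
\]
In the gauge $ep_b=0$ we have $ep_1=-K_1\delta'$, $ep_2=-K_2\delta$ and $ep_a=ep_1+ep_2$. Collecting terms,
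\begin{gather*}
J_0=-2\nu\nu'+\nu\delta'+\nu'\delta+(2+t+t')\delta\delta'+\tfrac32\Xi+\hat h_0,\\
\Xi=\frac{K_1K_2}{K_b}c_{12}^2+\frac{K_a^2K_b}{K_1K_2}c_{30}^2,
\end{gather*}
where $\hat h_0$ stands for the first two terms of (\ref{h}).

For a unit vector $\vec e$ in the plane, $(\delta\,\vec c_{31}-\delta'\vec c_{32})^2=(\vec c_{32}\times\vec c_{31})^2$. Since $\vec c_{ij}^{\;2}=-(p_i/K_i-p_j/K_j)^2$, this identity reads
\[
K_bK_1K_2(\vec c_{32}\times\vec c_{31})^2
=2\nu\nu'-(2+t+t')\delta\delta'-t\delta\nu'-t'\delta'\nu-\Xi .
\]
Its left side is $-\frac23$ times the third term of $h_0$. Eliminating $\Xi$,
\[
J_0=\nu\nu'+\nu\delta'+\nu'\delta-\Bigl(1+\frac{t+t'}2\Bigr)\delta\delta'
-\frac32(t\delta\nu'+t'\delta'\nu)+h_0 .
\]
The other $J_i$ follow by relabelling and crossing. These operations replace $(\nu,\delta,t)$ by $(\tilde\nu,\tilde\delta,-s_1)$ in the direct amplitude, or make the corresponding change in the exchange amplitude, or both. Therefore
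\[
\sum_i\frac{J_i-h_i}{s_{ij}s_{in}}
=\Phi\Phi'+\Phi\Theta'+\Phi'\Theta-\Theta\Theta'
+\frac\Delta2(\Theta+\Theta')+\frac{3\Delta}2(\Phi+\Phi').
\]
Subtracting twice this from $T_{\rm dir}+T'_{\rm dir}$ gives (\ref{T}), which completes the derivation of (\ref{R}).

\emph{Integrals over the pair mass.} We have $w=2(\cosh\ell+\varepsilon)$ and $R\equiv s_1\beta=\dd w/\dd\ell$. Put $G_n=\int\dd\ell/w^n$, with all integrals starting at $w=t+4$. Then
\begin{gather*}
G_1=\frac1{2q}\ln\frac{\cosh\frac12(\ell+\eta)}{\cosh\frac12(\ell-\eta)},\\
4nq^2G_{n+1}=2\varepsilon(2n-1)G_n-(n-1)G_{n-1}-\frac R{w^n},\\
\int\frac{\beta\,\dd w}{w^n}=G_{n-1}-(t+4)G_n,\qquad
\int\frac{\ell\,\dd w}{w^{n+1}}=\frac1n\Bigl(G_n-\frac\ell{w^n}\Bigr).
\end{gather*}
The factorization $w=\mathrm e^\ell(1+\mathrm e^{\eta-\ell})(1+\mathrm e^{-\eta-\ell})$ gives
\[
\int^W\frac{\ell\,\dd w}w=\frac{\Lambda^2-\eta^2}2-\frac{\pi^2}6+O\Bigl(\frac\Lambda W\Bigr).
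\]
From these relations,
\begin{gather}
\int^W\frac{f_U\,\dd w}{w^3}=\frac{\Lambda^2}2-\Lambda+3-\frac{\pi^2}6-\frac{\eta^2}2
+O\Bigl(\frac\Lambda W\Bigr),\label{fU}\\
\int^\infty\frac{\dd w}{w^2}\Bigl\{\beta,\ \ell,\ \frac\ell{s_1}\Bigr\}
=\Bigl\{\frac{1-L_q}t,\ \frac{L_q}2,\ \frac{\eta^2}{2t^2}-\frac{L_q}{2t}\Bigr\}.\label{Vints}
\end{gather}
They also give, with $R$, $\ell$ and $G_1$ taken at $w=W$,
\[
b^\BH=\frac RW-2G_1+\frac{tR}{W^2}\Bigl(1-\frac{3Y}2\Bigr)
+\frac{t(3Y-4)}{2W^3}\bigl[(t-2)R-4(1+t)\ell\bigr]-\frac{6\ell}{s^2}.
\]
Since $R=W-2\varepsilon-2/W+\dots$ and $2G_1=L_q-2/W-2\varepsilon/W^2+\dots$,
\begin{equation}\label{bBHexp}
b^\BH=b_0-\frac{3t}{2s}+\frac3{s^2}(1+Y-2\Lambda)+O\Bigl(\frac L{s^3}\Bigr).
\end{equation}

\emph{Transverse integrals.} At $x=1$ we have $E=(\vec r-\vec k)^2+z^2$ and $1+z^2+k^2=2\varepsilon z$. Combining $D$ and $E$ with a Feynman parameter $\rho$ shifts $\vec r$ by $\rho\vec k$ and leaves the mass term $\gamma_z=z^2\rho^2+2\varepsilon z\rho\bar\rho+\bar\rho^2$. In the variable $z\rho/\bar\rho$ the integrals are elementary:
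\begin{equation}\label{scalar}
\int\frac{\dd^2r}\pi\Bigl\{\frac1{DE},\ \frac1{DE^2},\ \frac1D-\frac1E\Bigr\}
=\Bigl\{\frac{L_q}z,\ \frac{L_q+(\varepsilon-z)\dot L_q}{2z^3},\ 2\ln z\Bigr\}.
\end{equation}
For complex $r$, with the angle integrated first and $\mu=(\varepsilon-L_q)/(2q^2)$,
\begin{gather}
\int\frac{\dd^2r}\pi\Bigl\{\frac{r-k}E,\ \frac r{DE},\ \frac{r(r-k)}{DE},\ \frac{r^2}{D^2E}\Bigr\}
=\{-k,\ kj_1,\ -k^2j_2,\ k^2j_3\},\nonumber\\
\int\frac{\dd^2r}\pi\Bigl\{\frac1{E^2},\ \frac r{DE^2},\ \frac{r^2}{D^2E^2}\Bigr\}
=\Bigl\{\frac1{z^2},\ \frac{k\mu}{z^3},\ -\frac{k^2}{2z^4}\frac{\dd\mu}{\dd\varepsilon}\Bigr\}.
\label{tensor}
\end{gather}
Here $j_1$, $j_2$ and $j_3$ are the integrals of $\rho/\gamma_z$, $\rho\bar\rho/\gamma_z$ and $\rho^2\bar\rho/\gamma_z^2$ over $0<\rho<1$. Their values (\ref{j}) follow, in order, from $\int\dd\ln\gamma_z=2\ln z$, from $\gamma_z=\bar\rho+\rho z^2+\rho\bar\rho k^2$, and from $j_3=-\partial j_1/\partial k^2$ at fixed $z$.

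\begin{thebibliography}{99}
\bibitem{BP} V.F. Boldyshev and Yu.P. Peresun'ko, Yad. Fiz. \textbf{13} (1971) 588.
\bibitem{VK} E.A. Vinokurov and \'E.A. Kuraev, Sov. Phys. JETP \textbf{36} (1973) 602.
\bibitem{BVMP} V.F. Boldyshev, E.A. Vinokurov, N.P. Merenkov and Yu.P. Peresun'ko, Phys. Part. Nucl. \textbf{25} (1994) 292.
\bibitem{Dugger} M. Dugger et al., Nucl. Instrum. Meth. \textbf{A867} (2017) 115, arXiv:1703.07875.
\bibitem{AAKRS} I.V. Akushevich, H. Anlauf, \'E.A. Kuraev, P.G. Ratcliffe and B.G. Shaikhatdenov, arXiv:hep-ph/9909323.
\bibitem{Bors} A. Borsellino, Nuovo Cim. \textbf{4} (1947) 112.
\bibitem{Haug} E. Haug, Z. Naturforsch. \textbf{30a} (1975) 1099; \textbf{40a} (1985) 1182.
\bibitem{Lee} R.N. Lee, A.A. Lyubyakin and V.A. Stotsky, arXiv:2010.15430.
\bibitem{GKM} G.I. Gakh, M.I. Konchatnij and N.P. Merenkov, East Eur. J. Phys. \textbf{2}, no.~4 (2015) 21, arXiv:1511.05722.
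\bibitem{Endo} I. Endo and T. Kobayashi, Nucl. Instrum. Meth. \textbf{A328} (1993) 517.
\bibitem{ID} M.L. Iparraguirre and G.O. Depaola, arXiv:1406.3001.
\bibitem{DT} V. Dinu and G. Torgrimsson, arXiv:1711.04344.
\bibitem{Vot} V. Votruba, Phys. Rev. \textbf{73} (1948) 1468.
\bibitem{Budnev} V.M. Budnev, I.F. Ginzburg, G.V. Meledin and V.G. Serbo, Phys. Rep. \textbf{15} (1975) 181.
\end{thebibliography}

\end{document}
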